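\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\II}{\mathrm{II}}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nS}{\nabla_{\!\Sigma}}
\newcommand{\LS}{L_\Sigma}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}

\title{A dimension-free logarithmic Sobolev inequality\\ on convex boundaries\\[0.5em]
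\large via a thin obstacle problem for the harmonic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a compact $n$-manifold with non-negative Ricci curvature whose boundary
has principal curvatures at least $1$. By a theorem of Xia, the boundary has
spectral gap at least $n-1$. Kolesnikov and Milman strengthened this to a
logarithmic Sobolev inequality under hypotheses on the sectional curvature. We
remove these hypotheses at the price of a factor four: the logarithmic Sobolev
constant of the boundary is at least $(n-1)/4$. More generally, on a weighted
manifold satisfying $\CD(0,\infty)$, with second fundamental form at least
$\sigma>0$ and weighted mean curvature at least $\xi\geq\sigma$, the constant is at
least $\sigma\xi/4$ in every dimension. No such bound holds under $\CD(0,N)$ for
any $N<0$, although the spectral gap estimate persists there. The proof uses the
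power $4/3$ of an extremal function as a thin obstacle for a harmonic function and
estimates the boundary mass of the solution from both sides.

\medskip\noindent
\textbf{Keywords} logarithmic Sobolev inequality $\cdot$ Ricci curvature $\cdot$
convex boundary $\cdot$ Dirichlet-to-Neumann operator $\cdot$ Fisher information
$\cdot$ thin obstacle problem
\end{abstract}

\section{Introduction}

Three lines of work meet in this paper. The first asks how much of the intrinsic
geometry of a convex boundary is controlled by the Ricci curvature of the interior.
Using Reilly's formula~\cite{Reilly} in the manner of Choi and
Wang~\cite{ChoiWang}, Xia~\cite{Xia} proved that $\Ric\geq0$ and $\II\geq1$ force
the boundary of a compact $n$-manifold to have spectral gap at least $n-1$.
Kolesnikov and Milman~\cite{KM2} extended this estimate to weighted manifolds.
They also strengthened it to a \emph{logarithmic Sobolev inequality}, but only under
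further assumptions, for instance non-negative sectional
curvature~\cite[Section~5.2]{KM2}. Their argument applies the Bakry--\'Emery
criterion~\cite{BakryEmery} to the boundary $\Sigma$, and by the Gauss equation
\[
  \Ric_\Sigma(X,X)=\Ric(X,X)-\sec(X,\nu)+(\tr\II)\,\II(X,X)-|\II X|^2
\]
for unit vectors $X$ tangent to $\Sigma$. The first two terms together form a
partial trace of the curvature tensor, which a lower bound on $\Ric$ does not
control.

This leaves open whether a Ricci bound alone gives a logarithmic Sobolev constant
of the order of Xia's bound. We show that it does. Passing from sectional to
Ricci curvature is a real issue in this subject: Escobar's conjectured Steklov
bound holds under non-negative sectional curvature~\cite{XiaXiong} and was recently
disproved under non-negative Ricci curvature~\cite{GirouardHeliere,SunWangWang}.

\medskip
The second line is the entropy structure of the \emph{Dirichlet-to-Neumann
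operator}. Heinze, Peletier and Schlichting~\cite{HPS} describe its evolution as a
generalized gradient flow of the boundary entropy, and they identify the entropy
dissipation with the Fisher information of the harmonic extension. We use this
identity to move an entropic term from the boundary into the interior, where the
Ricci bound is available.

\medskip
The third line is Rothaus' method of proving logarithmic Sobolev inequalities by
studying \emph{extremal functions}~\cite{Rothaus81,Rothaus86}. Usually one inserts
the extremal into Bochner's formula on the manifold where it lives. We use it as a
\emph{thin obstacle} for a harmonic function in one dimension more.

\medskip
\emph{Standing assumptions.}
Throughout, $(M,g)$ is a smooth compact connected Riemannian manifold of dimension
$n\geq2$ with non-empty smooth boundary $\Sigma$ and outer unit normal $\nu$. Given
$V\in C^\infty(M)$ we put
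\[
  \mu=e^{-V}\mathrm{vol}_M,\qquad \omega=e^{-V}\mathrm{vol}_\Sigma ,
\]
and we add a constant to $V$ so that $\omega(\Sigma)=1$. The weighted Laplacians are
$L=\Delta-\nabla V\cdot\nabla$ and $\LS=\Delta_\Sigma-\nS V\cdot\nS$. We write
$\II(X,Y)=\nabla_X\nu\cdot Y$ and
\[
  \Ric_\mu=\Ric+\nabla^2V,\qquad H_\mu=\tr\II-\partial_\nu V .
\]
Except in Section~\ref{sec:negative}, we assume that
\begin{equation}\label{hyp}
  \Ric_\mu\geq0\ \text{ in }M,\qquad
  \II\geq\sigma\ \text{ and }\ H_\mu\geq\xi\ \text{ on }\Sigma,\qquad
  0<\sigma\leq\xi .
\end{equation}
The first condition is $\CD(0,\infty)$. For constant $V$ one may take
$\xi=(n-1)\sigma$, and then $\sigma\leq\xi$ holds automatically.

\subsection{The boundary entropy seen from the interior}\label{sec:formal}

For $f\geq0$ let $\Ent_\omega(f)=\int f\log f\dd\omega-\int f\dd\omega\,\log\int f\dd\omega$.
The \emph{logarithmic Sobolev constant} $\rho_{\mathrm{LS}}(\Sigma)$ is the largest
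$\rho$ such that
\begin{equation}\label{eq:LSI}
  \rho\,\Ent_\omega(f^2)\leq 2\int_\Sigma|\nS f|^2\dd\omega
  \qquad\text{for all }f\in C^\infty(\Sigma).
\end{equation}
It never exceeds the spectral gap $\lambda_1(\Sigma)$ of $-\LS$, and
under~\eqref{hyp} one has $\lambda_1(\Sigma)\geq\sigma\xi$ by~\cite{KM2}.

A formal calculation explains our approach. Suppose that a non-constant $\varphi>0$
with $\int\varphi^2\dd\omega=1$ gives equality in~\eqref{eq:LSI} for
$\rho=\rho_{\mathrm{LS}}$, so that $-\LS\varphi=\rho\,\varphi\log\varphi$. Let $u>0$
satisfy $Lu=0$, and put $F=\log u$ and $q=\partial_\nu F$. The Fisher information
density $|\nabla u|^2/u$ is subharmonic. Computing its flux through $\Sigma$ gives
\begin{equation}\label{eq:formal}
  \int_\Sigma u\bigl(\sigma|\nS F|^2+\xi q^2\bigr)\dd\omega
  \leq-2\int_\Sigma uq\Bigl(\LS F+\tfrac34|\nS F|^2\Bigr)\dd\omega
  -\frac12\int_\Sigma uq^3\dd\omega .
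\end{equation}
The coefficient $3/4$ singles out the boundary value $u=\varphi^{4/3}$, for which the
bracket equals $-\rho F$. The first term on the right then becomes $2\rho$ times
the entropy dissipation of the Dirichlet-to-Neumann operator,
\[
  \int_\Sigma\log u\;\partial_\nu u\dd\omega=\int_M\frac{|\nabla u|^2}{u}\dd\mu .
\]
By subharmonicity again, this is at most
$\xi^{-1}\int_\Sigma u(|\nS F|^2+q^2)\dd\omega$. Without the cubic term we could
conclude that $\rho\geq\sigma\xi/2$.

We have no lower bound on $q$, so the cubic term cannot be dropped. We therefore
impose the bound $q\geq-\sigma$, and we let $u$ rise above $\varphi^{4/3}$ where this
bound is attained:
\begin{equation}\label{eq:signorini}
  u\geq\varphi^{4/3},\qquad \partial_\nu u+\sigma u\geq0,\qquad
  (u-\varphi^{4/3})(\partial_\nu u+\sigma u)=0\qquad\text{on }\Sigma .
\end{equation}
This is a thin obstacle problem. The equation for $\varphi$ is used on the contact
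set, and the error coming from the rest of $\Sigma$ is controlled by the
\emph{global} extremality of $\varphi$. In the proof we work with smooth penalized
versions of~\eqref{eq:signorini}, so no free boundary regularity is needed.

\subsection{Main results}

Our first result answers the question above.

\begin{framed}
\begin{result}[Logarithmic Sobolev inequality]\label{res:LSI}
Under~\eqref{hyp} we have $\rho_{\mathrm{LS}}(\Sigma)\geq\sigma\xi/4$, that is,
\begin{equation}\label{eq:main}
  \Ent_\omega(f^2)\leq\frac{8}{\sigma\xi}\int_\Sigma|\nS f|^2\dd\omega
  \qquad\text{for all }f\in H^1(\Sigma).
\end{equation}
In particular, if $V$ is constant, $\Ric\geq0$ and $\II\geq1$, then
$\rho_{\mathrm{LS}}(\Sigma)\geq(n-1)/4$.
\end{result}
\end{framed}

This is Theorem~\ref{thm:LSI}. Its proof takes up
Sections~\ref{sec:bochner}--\ref{sec:proof}. It implies Gaussian concentration on
$\Sigma$ for the intrinsic distance (Corollary~\ref{cor}), whereas a spectral gap
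in general gives only exponential concentration.

The estimate $\lambda_1(\Sigma)\geq\sigma\xi$ of~\cite{KM2} remains valid for negative
effective dimension $N<0$, that is, under the weaker condition $\CD(0,N)$ given by
\begin{equation}\label{eq:CDN}
  \Ric+\nabla^2V-\frac{1}{N-n}\,\mathrm{d}V\otimes\mathrm{d}V\geq0 .
\end{equation}
Our second result shows that the logarithmic Sobolev inequality stops at
$N=\infty$.

\begin{framed}
\begin{result}[Failure in negative dimension]\label{res:negative}
Let $N<0$ and $n\geq4-N$. On the Euclidean unit ball of $\R^n$ there are weights
satisfying $\CD(0,N)$ and $H_\mu\geq1$ for which $\rho_{\mathrm{LS}}(\Sigma)$ is
arbitrarily small.
\end{result}
\end{framed}

The weights are given explicitly in Theorem~\ref{thm:negative}.

\begin{remark}[The constant]\label{rem:constant}
For the unweighted unit ball, $\rho_{\mathrm{LS}}\leq\lambda_1=n-1=\sigma\xi$. Hence
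Result~\ref{res:LSI} is optimal up to a factor of at most four in every dimension.
We do not determine the best constant. If $\II\geq\sigma$ and $H_\mu\geq\xi$ with
$0<\xi<\sigma$, then~\eqref{hyp} holds with $\sigma$ replaced by $\xi$, and we obtain
only $\rho_{\mathrm{LS}}\geq\xi^2/4$.
\end{remark}

\section{Estimates for the harmonic extension}\label{sec:bochner}

This section contains every use of the curvature bounds in~\eqref{hyp}. For
$f\in C^\infty(\Sigma)$ let $\cU(f)$ be the solution of $L\,\cU(f)=0$ with boundary
value $f$. The Dirichlet-to-Neumann operator and its quadratic form are
\[
  \Lambda f=\partial_\nu\,\cU(f),\qquad
  \cE(f)=\int_\Sigma f\Lambda f\dd\omega=\int_M|\nabla\cU(f)|^2\dd\mu .
\]

We need two standard identities, which together make up the weighted Reilly
formula~\cite{Reilly,MaDu,KM1}. For $h\in C^\infty(M)$, Bochner's formula and
$\Ric_\mu\geq0$ give
\begin{equation}\label{eq:bochner}
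  \tfrac12L|\nabla h|^2-\nabla h\cdot\nabla Lh
  =|\nabla^2h|^2+\Ric_\mu(\nabla h,\nabla h)\geq0 .
\end{equation}
On $\Sigma$, writing $h_\nu=\partial_\nu h$, we have
$\nabla^2h(X,\nu)=X\cdot\nS h_\nu-\II(X,\nS h)$ for tangential $X$, and
$\nabla^2h(\nu,\nu)=Lh-\LS h-H_\mu h_\nu$. Therefore
\begin{equation}\label{eq:normal}
  \tfrac12\partial_\nu|\nabla h|^2
  =\nS h\cdot\nS h_\nu-\II(\nS h,\nS h)+h_\nu\bigl(Lh-\LS h-H_\mu h_\nu\bigr).
\end{equation}

We first compare the two Dirichlet forms on $\Sigma$. Comparisons of the
corresponding eigenvalues by Reilly's formula go back to Wang and
Xia~\cite{WangXia}.

\begin{lemma}[Comparison of Dirichlet forms]\label{lem:forms}
For every $f\in C^\infty(\Sigma)$,
\begin{equation}\label{eq:forms}
  \cE(f)\leq\frac2\xi\int_\Sigma|\nS f|^2\dd\omega .
\end{equation}
In particular, $\Sigma$ is connected.
\end{lemma}

\begin{proof}
By~\eqref{eq:bochner} the function $|\nabla\cU(f)|^2$ is $L$-subharmonic, so its
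flux through $\Sigma$ is non-negative. Inserting~\eqref{eq:normal} and integrating by
parts on $\Sigma$, we obtain
\begin{equation}\label{eq:reilly}
  2\int_\Sigma\nS f\cdot\nS\Lambda f\dd\omega\geq\xi\int_\Sigma(\Lambda f)^2\dd\omega .
\end{equation}
The operator $\Lambda$ is a non-negative self-adjoint elliptic operator of order
one, and its kernel consists of the constants because $M$ is connected. Hence
$f_t=e^{-t\Lambda}f$ is smooth on $[0,\infty)\times\Sigma$ and converges smoothly to a
constant. Applying~\eqref{eq:reilly} to $f_t$ gives
\[
  \frac{\mathrm d}{\mathrm dt}\int_\Sigma|\nS f_t|^2\dd\omega
  \leq-\xi\int_\Sigma(\Lambda f_t)^2\dd\omega
  =\frac\xi2\,\frac{\mathrm d}{\mathrm dt}\,\cE(f_t).
\]
Integration over $(0,\infty)$ proves~\eqref{eq:forms}. If $f$ is locally constant,
then $\cE(f)=0$, so $\cU(f)$ and $f$ are constant.
\end{proof}

The next lemma rests on the classical maximum principle for the gradient of the
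torsion function, see~\cite{Payne}.

\begin{lemma}[Subharmonic functions]\label{lem:subharmonic}
If $h\in C^\infty(M)$ satisfies $h\geq0$ and $Lh\geq0$, then
\[
  \int_Mh\dd\mu\leq\frac1\xi\int_\Sigma h\dd\omega .
\]
\end{lemma}

\begin{proof}
Let $LT=-1$ in $M$ and $T=0$ on $\Sigma$. Then $T\geq0$, and
$\tau\coloneqq-\partial_\nu T=|\nabla T|$ on $\Sigma$. By~\eqref{eq:bochner},
$|\nabla T|^2$ attains its maximum at a point of $\Sigma$. At that point
\eqref{eq:normal} gives $0\leq\frac12\partial_\nu|\nabla T|^2=\tau-H_\mu\tau^2$.
Hence $\tau\leq1/\xi$ on all of $\Sigma$, and Green's formula yields
\[
  \int_Mh\dd\mu=\int_\Sigma h\,\tau\dd\omega-\int_MT\,Lh\dd\mu
  \leq\frac1\xi\int_\Sigma h\dd\omega .\qedhere
\]
\end{proof}

We now turn to the Fisher information
$\cI(u)\coloneqq\int_M|\nabla u|^2/u\dd\mu$ of a positive harmonic function. The
equality in~\eqref{eq:fisher} below is the dissipation identity
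of~\cite[Section~1.1]{HPS}. Inequality~\eqref{eq:entropic} is a logarithmic relative
of the weighted Reilly identities for powers of harmonic functions used
in~\cite{GuoHangWang}.

\begin{lemma}[Fisher information of a harmonic function]\label{lem:fisher}
Let $u\in C^\infty(M)$ satisfy $u>0$ and $Lu=0$. Put $F=\log u$ and
$q=\partial_\nu F$.
\begin{enumerate}[label=(\roman*)]
\item We have
\begin{equation}\label{eq:fisher}
  \int_\Sigma F\,\partial_\nu u\dd\omega=\cI(u)
  \leq\frac1\xi\int_\Sigma u\bigl(|\nS F|^2+q^2\bigr)\dd\omega .
\end{equation}
\item We have
\begin{equation}\label{eq:entropic}
  \int_\Sigma u\Bigl(\sigma|\nS F|^2+\xi q^2+\tfrac12q^3\Bigr)\dd\omega
  \leq\int_\Sigma u\Bigl(2\nS F\cdot\nS q+\tfrac12q\,|\nS F|^2\Bigr)\dd\omega .
\end{equation}
\item For every $f\in C^\infty(\Sigma)$, Picone's inequality holds:
\begin{equation}\label{eq:picone}
  \int_\Sigma qf^2\dd\omega\leq\cE(f).
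\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=|\nabla F|^2$, so that $LF=-Q$ and $\cI(u)=\int_MuQ\dd\mu$.
By~\eqref{eq:bochner},
\begin{equation}\label{eq:subharmonic}
  L(uQ)=u\bigl(LQ+2\nabla F\cdot\nabla Q\bigr)
  =2u\bigl(\tfrac12LQ-\nabla F\cdot\nabla LF\bigr)\geq0 .
\end{equation}

(i) The equality is Green's formula. The inequality is
Lemma~\ref{lem:subharmonic} for $h=uQ$, since $Q=|\nS F|^2+q^2$ on $\Sigma$.

(ii) By~\eqref{eq:normal} and $LF=-Q$,
\[
  \tfrac12\partial_\nu(uQ)
  =u\Bigl(\nS F\cdot\nS q-q\LS F-\tfrac12qQ-\II(\nS F,\nS F)-H_\mu q^2\Bigr).
\]
The integral of the left side is non-negative by~\eqref{eq:subharmonic}. On the
right side we use
\[
  -\int_\Sigma uq\LS F\dd\omega
  =\int_\Sigma u\bigl(\nS F\cdot\nS q+q|\nS F|^2\bigr)\dd\omega ,
\]
together with $Q=|\nS F|^2+q^2$ and the bounds $\II\geq\sigma$, $H_\mu\geq\xi$. This
gives~\eqref{eq:entropic}.

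(iii) With $h=\cU(f)$, the divergence theorem for the field $h^2\nabla F$ gives
\[
  \int_\Sigma qf^2\dd\omega
  =\int_M\bigl(2h\nabla h\cdot\nabla F-h^2|\nabla F|^2\bigr)\dd\mu
  \leq\int_M|\nabla h|^2\dd\mu .\qedhere
\]
\end{proof}

\section{The extremal function and the obstacle problem}\label{sec:obstacle}

Here we construct the harmonic functions to which Lemma~\ref{lem:fisher} will be
applied. From now on we fix
\begin{equation}\label{eq:rho}
  \rho\coloneqq\frac{\sigma\xi}{4}.
\end{equation}

\subsection{The defect and its maximizer}

\begin{definition}[Defect]
The \emph{defect} of~\eqref{eq:LSI} is
\begin{equation}\label{eq:defect}
  D\coloneqq\sup\Bigl\{\Ent_\omega(f^2)-\frac2\rho\int_\Sigma|\nS f|^2\dd\omega\ :\
  f\in H^1(\Sigma),\ \int_\Sigma f^2\dd\omega=1\Bigr\}.
\end{equation}
\end{definition}

The choice $f\equiv1$ shows that $D\geq0$, and Result~\ref{res:LSI} says that $D=0$.
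We use the following theorem of Rothaus~\cite{Rothaus81}. \emph{On a closed connected
Riemannian manifold, for every $c>0$ and every smooth function $P$, the infimum of
\[
  \int\bigl(c|\nabla h|^2+Ph^2-h^2\log h^2\bigr)\dd\mathrm{vol}
\]
over $h\in H^1$ with $\int h^2\dd\mathrm{vol}=1$ is finite and is attained by a
smooth, strictly positive function.}

The substitution $h=fe^{-V/2}$ brings~\eqref{eq:defect} into this form, and $\Sigma$
is connected by Lemma~\ref{lem:forms}. Hence $D$ is finite and is attained by some
smooth $\varphi>0$ with $\int\varphi^2\dd\omega=1$. Its Euler--Lagrange equation is
$-\LS\varphi=\frac\rho2\,\varphi(\log\varphi^2-D)$, where the Lagrange multiplier is
identified by testing with $\varphi$. We set
\begin{equation}\label{eq:w}
  w\coloneqq\varphi^{4/3},\qquad \psi\coloneqq\log w,\qquad d\coloneqq\tfrac23D .
\end{equation}
In this notation the equation reads
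\begin{equation}\label{eq:EL}
  -\LS\varphi=\tfrac34\rho\,\varphi\,(\psi-d).
\end{equation}

\begin{lemma}[Energy of the obstacle]\label{lem:energy}
We have
\[
  \cE(\sqrt w)\leq\frac\sigma2\int_\Sigma w\,(\psi-d)\dd\omega .
\]
\end{lemma}

\begin{proof}
Testing~\eqref{eq:EL} with $\varphi^{1/3}$ gives
\[
  \frac13\int_\Sigma\varphi^{-2/3}|\nS\varphi|^2\dd\omega
  =\frac34\rho\int_\Sigma w\,(\psi-d)\dd\omega .
\]
Since $|\nS\sqrt w|^2=\frac49\varphi^{-2/3}|\nS\varphi|^2$, it follows that
$\int|\nS\sqrt w|^2\dd\omega=\rho\int w(\psi-d)\dd\omega$. Now apply
Lemma~\ref{lem:forms} and use $2\rho/\xi=\sigma/2$.
\end{proof}

\subsection{The penalized obstacle problem}

Fix a smooth non-decreasing function $p:\R\to[0,\infty)$ with $p=0$ on $(-\infty,0]$
and $p>0$ on $(0,\infty)$. For $k\geq1$ we approximate~\eqref{eq:signorini} by
\begin{subequations}\label{eq:penalized}
\begin{alignat}{2}
  Lu&=0 &&\text{in }M,\\
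  \partial_\nu u+\sigma u&=k\,u^{3/4}\,p\bigl(\varphi-u^{3/4}\bigr)\qquad&&\text{on }\Sigma .
  \label{eq:penalized:bc}
\end{alignat}
\end{subequations}
The form of the penalty is chosen so that it produces a term of the right sign
in~\eqref{eq:sign} below.

\begin{lemma}[Existence and approach to the obstacle]\label{lem:existence}
For every $k\geq1$, problem~\eqref{eq:penalized} has a strictly positive solution
$u_k\in C^\infty(M)$. Moreover,
\[
  \delta_k\coloneqq\max_\Sigma\,(\psi-\log u_k)^+\longrightarrow0
  \qquad\text{as }k\to\infty .
\]
\end{lemma}

\begin{proof}
Let $b(x,s)=k\,s^{3/4}p(\varphi(x)-s^{3/4})$ for $s>0$. This function is smooth and
non-negative, and it vanishes for $s\geq w(x)$. Since $b(x,s)/s\to\infty$ uniformly
as $s\to0$, there is $\varepsilon>0$ with $b(\cdot,\varepsilon)\geq\sigma\varepsilon$.
The truncation $\tilde b(x,s)=b(x,\max\{s,\varepsilon\})$ is bounded and Lipschitz.
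Hence the functional
\[
  u\mapsto\frac12\int_M|\nabla u|^2\dd\mu
  +\int_\Sigma\Bigl(\frac\sigma2u^2-\int_0^u\tilde b(x,s)\dd s\Bigr)\dd\omega
\]
is coercive on $H^1(M)$. It is weakly lower semicontinuous because the trace is
compact, so it has a minimizer $u$. Testing the Euler--Lagrange equation with
$v=(\varepsilon-u)^+$ gives
\[
  -\int_M|\nabla v|^2\dd\mu
  =\int_\Sigma\bigl(b(x,\varepsilon)-\sigma u\bigr)v\dd\omega
  \geq\sigma\int_\Sigma v^2\dd\omega .
\]
Thus $v=0$, so $u\geq\varepsilon$ and $u$ is a weak solution of~\eqref{eq:penalized}.
Its Robin data are bounded, so $u$ is H\"older continuous. Since $b$ is smooth for
$s>0$, Schauder estimates then give $u\in C^\infty(M)$.

Suppose now that $\delta_k>0$, and let the maximum be attained at $x\in\Sigma$. The
harmonic function $e^{\delta_k}u_k-\cU(w)$ is non-negative on $\Sigma$, hence on $M$,
and it vanishes at $x$. Its outer normal derivative at $x$ is therefore
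non-positive, which means
\[
  \frac{\partial_\nu u_k}{u_k}(x)\leq\frac{\Lambda w}{w}(x)
  \leq C_0\coloneqq\max_\Sigma\frac{|\Lambda w|}{w}.
\]
We insert this and $u_k(x)=e^{-\delta_k}w(x)$ into~\eqref{eq:penalized:bc} and use
that $p$ is non-decreasing:
\[
  k\,p\Bigl((1-e^{-3\delta_k/4})\min_\Sigma\varphi\Bigr)
  \leq(C_0+\sigma)\max_\Sigma w^{1/4}.
\]
The right side does not depend on $k$, and $p>0$ on $(0,\infty)$. Hence
$\delta_k\to0$.
\end{proof}

\section{The mass of the solution forces the defect to vanish}\label{sec:proof}

We estimate the boundary mass
\[
  a_k\coloneqq\int_\Sigma u_k\dd\omega
\]
from above by Picone's inequality and from below by~\eqref{eq:entropic}. The two
bounds are compatible only if $\varphi$ is constant.

In the next two proofs we drop the index $k$ from $u_k$, and we write $F=\log u$ and
$q=\partial_\nu F$ as before. On $\Sigma$ we also put
\[
  z\coloneqq u^{3/4},\qquad m\coloneqq k\,p(\varphi-z)\geq0 .
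\]
The boundary condition and $\int_\Sigma\partial_\nu u\dd\omega=0$ then give
\begin{equation}\label{eq:zm}
  zm=\partial_\nu u+\sigma u=u\,(q+\sigma),\qquad q\geq-\sigma,\qquad
  \int_\Sigma zm\dd\omega=\sigma a_k .
\end{equation}
Both $m$ and $q+\sigma$ vanish outside the set $\{u<w\}$.

\subsection{Two bounds on the mass}

\begin{proposition}[Upper bound]\label{prop:upper}
For every $k\geq1$,
\[
  a_k\leq\int_\Sigma w\Bigl(1+\frac{\psi-d}{2}\Bigr)\dd\omega .
\]
\end{proposition}

\begin{proof}
The function $q+\sigma$ is non-negative and vanishes where $u\geq w$. Hence
\eqref{eq:zm} and~\eqref{eq:picone} give
\[
  \sigma a_k=\int_\Sigma u\,(q+\sigma)\dd\omega
  \leq\int_\Sigma w\,(q+\sigma)\dd\omega
  \leq\cE(\sqrt w)+\sigma\int_\Sigma w\dd\omega .
\]
The claim follows from Lemma~\ref{lem:energy}.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
We have $\liminf_{k\to\infty}a_k\geq e^{-D/3}$.
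\end{proposition}

\begin{proof}
Abbreviate
\[
  A\coloneqq\int_\Sigma u\,|\nS F|^2\dd\omega,\qquad
  B\coloneqq\int_\Sigma u\,q^2\dd\omega .
\]

\emph{Step 1: the curvature inequality.}
By~\eqref{eq:zm} we have $m=u^{1/4}(q+\sigma)$. Therefore
\[
  \nS z=\tfrac34u^{3/4}\nS F,\qquad
  \nS m=u^{1/4}\Bigl(\nS q+\tfrac14(q+\sigma)\nS F\Bigr),
\]
and so
\[
  \tfrac83\,\nS z\cdot\nS m
  =u\Bigl(2\nS F\cdot\nS q+\tfrac12q\,|\nS F|^2\Bigr)+\tfrac\sigma2\,u\,|\nS F|^2 .
\]
Since $q\geq-\sigma$, we also have $q^3\geq-\sigma q^2$. Thus~\eqref{eq:entropic}
implies
\begin{equation}\label{eq:step1}
  \frac{3\sigma}2A+\Bigl(\xi-\frac\sigma2\Bigr)B
  \leq\frac83\int_\Sigma\nS z\cdot\nS m\dd\omega .
\end{equation}

\emph{Step 2: the equation for $\varphi$.}
Because $p$ is non-decreasing,
\begin{equation}\label{eq:sign}
  \nS(\varphi-z)\cdot\nS m=k\,p'(\varphi-z)\,|\nS(\varphi-z)|^2\geq0 .
\end{equation}
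Together with~\eqref{eq:EL} this gives
\[
  \frac83\int_\Sigma\nS z\cdot\nS m\dd\omega
  \leq\frac83\int_\Sigma\nS\varphi\cdot\nS m\dd\omega
  =2\rho\int_\Sigma m\,\varphi\,(\psi-d)\dd\omega .
\]
Where $m>0$, the difference $t=\psi-F$ lies in $(0,\delta_k]$ and $\varphi=ze^{3t/4}$.
On this set
\[
  \varphi\,(\psi-d)-z\,(F-d)=z\bigl[(e^{3t/4}-1)(\psi-d)+t\bigr]\leq z\,\eta_k ,
\]
where $\eta_k\coloneqq(e^{3\delta_k/4}-1)\max_\Sigma|\psi-d|+\delta_k$. By
Lemma~\ref{lem:existence}, $\eta_k\to0$. Using~\eqref{eq:zm} and the equality
in~\eqref{eq:fisher}, we conclude that
\begin{equation}\label{eq:step2}
\begin{split}
  \frac83\int_\Sigma\nS z\cdot\nS m\dd\omega
  &\leq2\rho\int_\Sigma(\partial_\nu u+\sigma u)(F-d+\eta_k)\dd\omega\\
  &=2\rho\,\cI(u)+2\rho\sigma\int_\Sigma u\log u\dd\omega+2\rho\sigma a_k(\eta_k-d).
\end{split}
\end{equation}

\emph{Step 3: Fisher information and entropy.}
The inequality in~\eqref{eq:fisher} and the choice~\eqref{eq:rho} give
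\begin{equation}\label{eq:step3a}
  2\rho\,\cI(u)\leq\frac\sigma2\,(A+B).
\end{equation}
The function $\sqrt{u/a_k}$ is admissible in~\eqref{eq:defect}, and
$\int|\nS\sqrt u|^2\dd\omega=A/4$. Hence $\Ent_\omega(u)\leq A/(2\rho)+Da_k$, that is,
\begin{equation}\label{eq:step3b}
  2\rho\sigma\int_\Sigma u\log u\dd\omega\leq\sigma A+2\rho\sigma a_k(D+\log a_k).
\end{equation}

We now combine~\eqref{eq:step1} with~\eqref{eq:step2}--\eqref{eq:step3b}. The terms
containing $A$ cancel, and $D-d=D/3$. What remains is
\[
  0\leq(\xi-\sigma)B\leq2\rho\sigma a_k\Bigl(\log a_k+\frac D3+\eta_k\Bigr).
\]
Since $a_k>0$, it follows that $a_k\geq e^{-D/3-\eta_k}$.
\end{proof}

\subsection{The logarithmic Sobolev inequality}

\begin{theorem}[Result~\ref{res:LSI} --- logarithmic Sobolev inequality]\label{thm:LSI}
Assume~\eqref{hyp}. Then $D=0$, and~\eqref{eq:main} holds.
\end{theorem}

\begin{proof}
By~\eqref{eq:w} we have $w\,e^{(\psi-d)/2}=e^{-D/3}\varphi^2$, and the integral of
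this function is $e^{-D/3}$. Propositions~\ref{prop:upper} and~\ref{prop:lower}
therefore give
\[
  \int_\Sigma w\,e^{(\psi-d)/2}\dd\omega
  \leq\liminf_{k\to\infty}a_k
  \leq\int_\Sigma w\Bigl(1+\frac{\psi-d}2\Bigr)\dd\omega .
\]
Since $w>0$, and $e^s>1+s$ for $s\neq0$, this forces $\psi\equiv d$. The maximizer
$\varphi$ is thus constant, and so $D=0$. By homogeneity this is~\eqref{eq:main}.
\end{proof}

\begin{corollary}[Concentration, transport and entropy decay]\label{cor}
Assume~\eqref{hyp}, and equip $\Sigma$ with its intrinsic distance.
\begin{enumerate}[label=(\roman*)]
\item Every $1$-Lipschitz function $f$ on $\Sigma$ satisfies
$\omega\bigl(f\geq\int f\dd\omega+t\bigr)\leq e^{-\sigma\xi t^2/8}$ for $t\geq0$.
\item For every probability density $f$ with respect to $\omega$, the quadratic
Wasserstein distance satisfies
$W_2(f\omega,\omega)^2\leq\frac{8}{\sigma\xi}\Ent_\omega(f)$.
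\item For every such density,
$\Ent_\omega(e^{t\LS}f)\leq e^{-\sigma\xi t/2}\Ent_\omega(f)$ for $t\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
On a closed weighted manifold, inequality~\eqref{eq:LSI} with constant $\rho$ implies
these three statements with the respective factors $e^{-\rho t^2/2}$, $2/\rho$ and
$e^{-2\rho t}$. The first is Herbst's argument and the third is Gronwall's lemma,
see~\cite[Chapter~5]{BGL}. The second is the theorem of Otto and
Villani~\cite{OttoVillani}.
\end{proof}

\section{Negative effective dimension}\label{sec:negative}

In this section we drop~\eqref{hyp}. The following weights are close relatives of
the harmonic measures on the sphere, which Milman~\cite{Milman} studied through
curvature-dimension conditions with negative dimension.

\begin{theorem}[Result~\ref{res:negative} --- failure in negative dimension]\label{thm:negative}
Let $N<0$ and $n\geq4-N$, and let $M$ be the closed unit ball of $\R^n$. For
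$0<\varepsilon\leq1$ put
\[
  V_\varepsilon(x)=(n-N)\log(1+\varepsilon-x_1)+\log Z_\varepsilon,\qquad
  Z_\varepsilon=\int_\Sigma(1+\varepsilon-x_1)^{N-n}\dd\mathrm{vol}_\Sigma .
\]
Then~\eqref{eq:CDN} holds, $\II=1$ and $H_\mu\geq1$, but
$\rho_{\mathrm{LS}}(\Sigma)\to0$ as $\varepsilon\to0$.
\end{theorem}

\begin{proof}
Write $\ell=1+\varepsilon-x_1$. Since $\ell$ is affine,
\[
  \nabla^2V_\varepsilon=-\frac{n-N}{\ell^2}\,\mathrm dx_1\otimes\mathrm dx_1
  =\frac1{N-n}\,\mathrm dV_\varepsilon\otimes\mathrm dV_\varepsilon ,
\]
so~\eqref{eq:CDN} holds with equality. On $\Sigma$ we have $x_1/\ell\geq-1/2$, and hence
\[
  H_\mu=n-1+(n-N)\frac{x_1}{\ell}\geq\frac{n+N-2}{2}\geq1 .
\]
Moreover $1-x_1=|x-e_1|^2/2$ on $\Sigma$, and $2(n-N)\geq n-1$. By monotone
convergence, $Z_\varepsilon\to\infty$ as $\varepsilon\to0$.

Fix a non-zero $f\in C^\infty(\Sigma)$ supported in $S=\Sigma\cap\{x_1<0\}$. On $S$ we
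have $1\leq\ell\leq3$. Therefore $\omega(S)\to0$, while the quotient
$\int|\nS f|^2\dd\omega\big/\int f^2\dd\omega$ stays bounded. Jensen's inequality
gives
\[
  \Ent_\omega(f^2)\geq\log\frac1{\omega(S)}\int_\Sigma f^2\dd\omega ,
\]
and inserting $f$ into~\eqref{eq:LSI} proves the claim.
\end{proof}

\section{Discussion}

\subsection*{Ricci curvature and the geometry of the boundary}

For constant $V$, non-negative sectional curvature and $\II\geq1$, the argument
of~\cite{KM2} gives the sharp value $\rho_{\mathrm{LS}}\geq n-1$. We do not know
whether this value persists under $\Ric\geq0$. Both outcomes occur for neighbouring
statements. Xia's bound is sharp, whereas Escobar's conjecture and Wang's Liouville
conjecture~\cite{Wang} are false~\cite{GirouardHeliere,SunWangWang,JiangSun}.
Theorem~\ref{thm:LSI} shows that any loss for the logarithmic Sobolev constant is
bounded independently of the dimension. It does not decide Wang's conjecture that
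$\Sigma$ has area at most that of the unit sphere~\cite{Wang}.

\subsection*{The role of the Dirichlet-to-Neumann operator}

The operator $\Lambda$ does not appear in~\eqref{eq:main}, but each bound on the mass
passes through it. The upper bound uses its quadratic form $\int f\Lambda f\dd\omega$.
The lower bound uses its entropy dissipation $\int\log u\,\Lambda u\dd\omega$, and
with it the subharmonicity~\eqref{eq:subharmonic} of the Fisher information density.
By Lemma~\ref{lem:forms}, a trace inequality
$\Ent_\omega(f^2)\leq C\sigma^{-1}\cE(f)$ with universal $C$ would
imply~\eqref{eq:main} up to the value of the constant. Our argument does not prove
such an inequality, because Step~2 of Proposition~\ref{prop:lower} needs the
Euler--Lagrange equation to be a local equation on $\Sigma$.

\subsection*{Where the factor four arises}

Two steps each cost a factor two.
\begin{enumerate}[label=(\alph*)]
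\item \emph{The normal derivative.} The proof of Xia's bound uses both boundary
terms of Reilly's formula in full. In~\eqref{eq:formal} we bound the Fisher
information by Lemma~\ref{lem:subharmonic}, and for large $\xi/\sigma$ we discard
most of the term $\xi\int uq^2\dd\omega$. This is why even the formal calculation of
Section~\ref{sec:formal} stops at $\sigma\xi/2$.
\item \emph{The obstacle.} Enforcing $q\geq-\sigma$ produces the term $\sigma A$
in~\eqref{eq:step3b} and returns only $\sigma A/2$ in~\eqref{eq:step1}. Half of the
convexity of the boundary is thus spent on the cubic term.
\end{enumerate}
The best universal constant $c$ in $\rho_{\mathrm{LS}}(\Sigma)\geq c\,\sigma\xi$
under~\eqref{hyp} lies in $[1/4,1]$. Its value remains open, as does the correct
order of $\rho_{\mathrm{LS}}(\Sigma)$ for weighted manifolds with $\xi\ll\sigma$.

\end{document}
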